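# Rotations and relative commutants of infinite index subfactors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burns proved that a II₁ subfactor has bounded rotations on its central vectors exactly when it is approximately extremal. We determine the rotation of every II₁ subfactor, including its domain, polar decomposition and norm. For an irreducible subfactor, Burns' rotations turn out to be unitary whenever they exist, so approximate extremality implies extremality. We also replace Burns' example of a type III summand in $N'\cap M_1$ by a complete list of the algebras $N'\cap M_1$ of irreducible subfactors, in general and in the hyperfinite case. Finally, we construct a hyperfinite subfactor with the smallest possible standard invariant, solving a problem of Jones and Penneys.

## 1. Results

Let $N\subset M$ be II₁ factors, with Jones tower $N\subset M\subset M_1\subset\cdots$. Write $\boxtimes$ for the relative tensor product over $N$, and $Z(X)$ for the central vectors of an $N$-bimodule $X$. Put
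$$H=L^2(M),\qquad H^n=H^{\boxtimes n},\qquad P_n=Z(H^n).$$
Then $N'\cap M_{2n-1}=\operatorname{End}_{N\text{-}N}(H^n)$.

The endomorphism algebra of a bimodule carries two normal traces, $\mathrm{Tr}^\ell$ and $\mathrm{Tr}^r$. Their values on a projection are the left and right $N$-dimensions $d_\ell,d_r$ of its range. The inclusion is *extremal* if these traces agree on $N'\cap M_1$. It is *approximately extremal* if there each is at most a constant times the other.

### Previous results

**Rotations.** Let $\rho_n$ be the operator on $P_n$, with the largest possible domain, such that
$$\langle\rho_n\zeta,\ y_1\boxtimes\cdots\boxtimes y_n\rangle=\langle\zeta,\ y_n\boxtimes y_1\boxtimes\cdots\boxtimes y_{n-1}\rangle\qquad(y_i\in M).\tag{1}$$
Burns' main theorem in infinite index [Bu] says that, for $n\ge2$, this operator is bounded and everywhere defined if and only if $N\subset M$ is approximately extremal. It is unitary if and only if $N\subset M$ is extremal. Penneys [Pe] extended the theorem to bimodules.

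Burns proposed defining a rotation, on a suitable subspace, for every inclusion. In finite index, irreducible subfactors are extremal. An example of Izumi, Longo and Popa [ILP] shows that this fails in infinite index.

**Relative commutants.** Burns [Bu] constructed an inclusion for which $N'\cap M_1$ has a type III central summand, without determining the whole algebra. General structural results on $N'\cap M_1$ are in [ILP].

**The smallest invariant.** Jones and Penneys [JP] proved that, in infinite index, $N'\cap M_{2n-1}$ always contains the GICAR algebra $\bigoplus_{j=0}^n\mathrm{Mat}_{\binom nj}(\mathbb C)$. They asked for the simplest possible standard invariant, and left open whether any subfactor attains this bound. Penneys' example [Pe] from $S_\infty$ has finite-dimensional relative commutants but does not attain it. For the finite index analogue, see [Po] and, in the hyperfinite case, [Ki] and its references.

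### New results

A bimodule is *bifinite* if both its dimensions are finite. For $\lambda>0$, let $X(\lambda)$ be the closed span of the irreducible bifinite subbimodules of $X$ with $d_\ell/d_r=\lambda$. Put $X_f=\bigoplus_\lambda X(\lambda)$.

Let $z$ be the projection of $H$ onto $H_f$. Let $\Delta$ be the positive operator on $H_f$ that equals $\lambda$ on $H(\lambda)$, and let $\mathcal S=\{\lambda:H(\lambda)\ne0\}$.

**Theorem A.** *Let $N\subset M$ be any inclusion of II₁ factors, and let $n\ge2$.*

1. *The operator $\rho_n$ is closed. Its domain is $Z(H_f\boxtimes H^{n-1})\cap\operatorname{Dom}(\Delta^{1/2}\boxtimes1)$, and*
$$\rho_n=u_n(\Delta^{1/2}\boxtimes1).$$
*Here $u_n$ is a partial isometry on $P_n$ with initial projection $z\boxtimes1$. It is the direct sum of a unitary on $Z(H_f^{\boxtimes n})$ whose $n$-th power is $1$ and an operator whose $n$-th power is $0$.*
2. *The norm of $\rho_n$ on its domain is $(\sup\mathcal S)^{1/2}$, independently of $n$.*
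3. *If this norm is finite, there is a positive invertible $w$ in the centre of $N'\cap M$ such that $\Delta\xi=w\xi w^{-1}$ for all $\xi\in H_f$.*
4. *If $N'\cap M$ is a factor, for instance $\mathbb C$, then $\mathcal S$ is a subgroup of $\mathbb R_{>0}$. Hence either all $\rho_n$ with $n\geq 2$ are isometric on their domains, or all are unbounded. Such an inclusion is extremal as soon as it is approximately extremal.*

**Theorem B.** *Let $B$ be a nonzero von Neumann algebra with separable predual.*

1. *There is an irreducible inclusion of II₁ factors with separable preduals and $N'\cap M_1\cong\mathbb Ce_N\oplus B$ if and only if $B$ has an involutive $*$-antiautomorphism.*
2. *There is such an inclusion with $N$ and $M$ hyperfinite if and only if $B$ is injective.*

In particular, every von Neumann algebra $C$ with separable predual occurs as a central summand: take $B=C\oplus C^{\mathrm{op}}$. Also, every injective type III factor with separable predual is the *entire* complement of $\mathbb Ce_N$ for some irreducible hyperfinite subfactor.

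**Theorem C.** *There is an irreducible infinite index inclusion of hyperfinite II₁ factors such that, with $K=L^2(M)\ominus L^2(N)$, the bimodules $K^{\boxtimes n}$, $n\ge0$, are irreducible and pairwise inequivalent. Consequently, for all $n\ge1$,*
$$N'\cap M_{2n-1}\cong\bigoplus_{j=0}^n\mathrm{Mat}_{\binom nj}(\mathbb C),\qquad\dim P_n=1.$$

To my knowledge these theorems are new. Correcting a rotation by a Radon–Nikodym derivative is known in finite index [Bu], and the inverse of $\Delta$ appears for bifinite bimodules in [PSV, §2.1]. Theorem A requires no finiteness, discreteness or extremality. The three proofs are independent of one another.

## 2. Proof of Theorem A

### Standard facts

We use the basic theory of bimodules [Sa, AP, Pe]. A vector $x\in X$ is *bounded* if both $L(x):a\mapsto xa$ and $R(x):a\mapsto ax$ extend to bounded maps $L^2(N)\to X$. Bounded vectors are dense and are preserved by bimodule maps. For bounded $x$, the maps $y\mapsto x\boxtimes y$ and $y\mapsto y\boxtimes x$ are bounded. Bifinite bimodules are closed under $\boxtimes$ and are finite sums of irreducibles.

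Write $\operatorname{Hom}_{\text{-}N}$ and $\operatorname{Hom}_{N\text{-}}$ for right and left module maps. There are bimodular unitaries
$$\begin{aligned}X\boxtimes Y&\cong L^2(\operatorname{Hom}_{\text{-}N}(\bar Y,X),\mathrm{Tr}^r),& x\boxtimes y&\mapsto L(x)L(\bar y)^*,\\ Y\boxtimes X&\cong L^2(\operatorname{Hom}_{N\text{-}}(\bar Y,X),\mathrm{Tr}^\ell),& y\boxtimes x&\mapsto R(x)R(\bar y)^*.\end{aligned}\tag{2}$$
The right sides are corners of the $L^2$-spaces of the semifinite algebras of module endomorphisms of $X\oplus\bar Y$. Their elements are closed, densely defined operators.

A bimodule map out of an irreducible bimodule is a multiple of an isometry. Therefore the spaces $X(\lambda)$ are mutually orthogonal, and bimodule maps send $X(\lambda)$ into $Y(\lambda)$. Each $X(\lambda)$ is an orthogonal sum of irreducibles of ratio $\lambda$. Computing traces along this sum gives
$$\mathrm{Tr}^\ell=\lambda\,\mathrm{Tr}^r\quad\text{on }\operatorname{End}_{N\text{-}N}(X(\lambda))_+.\tag{3}$$
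By normality, (3) also holds for positive affiliated operators.

### The flip

Let $\varphi_{X,Y}$ be the operator from $Z(X\boxtimes Y)$ to $Z(Y\boxtimes X)$, with the largest possible domain, such that
$$\langle\varphi_{X,Y}\zeta,y\boxtimes x\rangle=\langle\zeta,x\boxtimes y\rangle\quad\text{for all bounded }x,y.\tag{4}$$
Its graph is closed. For bimodule endomorphisms $a$ of $X$ and $b$ of $Y$, and $\zeta$ in the domain, (4) gives
$$\varphi_{X,Y}(a\boxtimes b)\zeta=(b\boxtimes a)\varphi_{X,Y}\zeta.\tag{5}$$

**Lemma 1.**

(a) *The domain of $\varphi_{X,Y}$ consists of the vectors $\zeta=\sum_\lambda\zeta_\lambda$ with $\zeta_\lambda\in Z(X(\lambda)\boxtimes Y)$ and $\sum_\lambda\lambda\|\zeta_\lambda\|^2<\infty$. The map $\lambda^{-1/2}\varphi_{X,Y}$ is unitary from $Z(X(\lambda)\boxtimes Y)$ onto $Z(Y\boxtimes X(\lambda))$.*

(b) $X(\lambda)\boxtimes Y(\mu)\subset(X\boxtimes Y)(\lambda\mu)$.

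*Proof.* (a) By (2), $Z(X\boxtimes Y)$ is the space of closed, densely defined bimodular operators $T:\bar Y\to X$ with $\mathrm{Tr}^r(TT^*)<\infty$. The space $Z(Y\boxtimes X)$ has the same description with $\mathrm{Tr}^\ell$.

Let $\zeta\in Z(X\boxtimes Y)$ correspond to $T$, and put $e_k=1_{[0,k]}(|T|)$. For bounded $x,y$ we have
$$\|Te_k\bar y\|^2\le\|L(\bar y)\|^2\,\mathrm{Tr}^r(TT^*),\qquad\langle Te_k,L(x)L(\bar y)^*\rangle=\langle Te_k\bar y,x\rangle.$$
Letting $k\to\infty$ shows that $\bar y\in\operatorname{Dom}T$ and $\langle\zeta,x\boxtimes y\rangle=\langle T\bar y,x\rangle$. The bounded vectors are dense and invariant under every $e_k$, so they form a core for $T$.

Likewise, if $\eta\in Z(Y\boxtimes X)$ corresponds to $T'$, then the bounded vectors form a core for $T'$, and $\langle\eta,y\boxtimes x\rangle=\langle T'\bar y,x\rangle$. Thus $\eta=\varphi_{X,Y}\zeta$ if and only if $T=T'$. In other words, the flip is the identity map on the operators $T$ for which both traces of $TT^*$ are finite.

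For such $T$, each projection $1_{[\varepsilon,\infty)}(TT^*)$ with $\varepsilon>0$ has bifinite range. So the range of $T$ lies in $X_f$. Both assertions now follow from (3).

(b) We may assume that $X$ and $Y$ are irreducible and bifinite, with ratios $\lambda$ and $\mu$. Let $W\subset X\boxtimes Y$ be irreducible, with ratio $\nu$. By (2), the inclusion of $W$ gives a nonzero central vector in $X\boxtimes Y\boxtimes\bar W$.

Move the first factor to the end three times. By (4), this returns the original vector. By (a), it multiplies the squared norm by $\lambda\mu\nu^{-1}$. Hence $\nu=\lambda\mu$. ∎

### Parts 1 and 2

We have $\rho_n=\varphi_{H,H^{n-1}}$. Indeed, (1) is (4) for $x\in M$ and $y$ an elementary tensor. It extends by continuity first to all $y$, and then, for bounded $y$, to all $x$. Lemma 1 therefore gives closedness and the domain.

Put $H(\dagger)=H\ominus H_f$. Then $P_n$ is the orthogonal sum of the spaces
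$$P(\lambda_1,\dots,\lambda_n)=Z(H(\lambda_1)\boxtimes\cdots\boxtimes H(\lambda_n)),\qquad\lambda_i\in\mathcal S\cup\{\dagger\}.$$
On this summand, define $u_n=0$ if $\lambda_1=\dagger$, and $u_n=\lambda_1^{-1/2}\rho_n$ otherwise. In the latter case, Lemma 1 and (5) show that $u_n$ maps the summand unitarily onto $P(\lambda_2,\dots,\lambda_n,\lambda_1)$. This gives the factorization of $\rho_n$.

If some label is $\dagger$, then $u_n^n$ vanishes on the summand. Otherwise $\rho_n^n=1$ there, by (1). Thus $u_n^n$ is both a positive scalar and an isometry on the summand, so it is the identity. This proves part 1.

Lemma 1 gives $\|\rho_n\|^2\le\sup\mathcal S$. Conversely, let $X\subset H(\lambda)$ be irreducible. Since $\bar H\cong H$ and $L^2(N)\subset H$, the bimodule $\bar X$ embeds in $H^{n-1}$. The identity of $X$ then gives a nonzero vector in $Z(H(\lambda)\boxtimes H^{n-1})$, whose norm $\rho_n$ multiplies by $\lambda^{1/2}$. This proves part 2.

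### Parts 3 and 4

Put $M(\lambda)=M\cap H(\lambda)$. The next proof adapts an argument used for irreducible inclusions in [PSV, Lemma 2.5].

**Lemma 2.** *The space $M(\lambda)$ is dense in $H(\lambda)$, and*
$$M(\lambda)^*=M(\lambda^{-1}),\qquad M(\lambda)M(\mu)\subset M(\lambda\mu),\qquad N\cup(N'\cap M)\subset M(1).$$

*Proof.* The adjoint exchanges left and right dimensions, which gives the first formula. A nonzero element of $N'\cap M$ generates a copy of $L^2(N)$, which gives the last.

Let $X\subset H(\lambda)$ be irreducible, with projection $p_X$. Choose a finite right basis $(\xi_i)$ of $X$, so that $\sum_iL(\xi_i)L(\xi_i)^*=p_X$. Put $h=\sum_i\xi_i\xi_i^*\in L^1(M)$. For $m\in M$,
$$\tau(mh)=\sum_i\langle m\xi_i,\xi_i\rangle=\mathrm{Tr}^r(p_Xmp_X).$$
This is unchanged when $m$ is conjugated by a unitary of $N$. Hence $q_j=1_{[0,j]}(h)$ belongs to $N'\cap M$. Moreover $q_j\xi_i\in M$, because $q_j\xi_i\xi_i^*q_j\le j$.

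A bounded $x\in X$ equals $\sum_i\xi_ia_i$, where $a_i=L(\xi_i)^*L(x)\in N$. So $q_jx\in M$. Left multiplication by $q_j$ is a bimodule map, so $q_jx\in M(\lambda)$. Since $q_jx\to x$, density follows.

Let $C_i:H\to X\boxtimes H$ be the map $\eta\mapsto\xi_i\boxtimes\eta$. The bounded operator $\sum_i(q_j\xi_i)C_i^*$ sends $x\boxtimes y$ to $q_jxy$, for bounded $x\in X$ and $y\in M$. It is therefore a bimodule map. By Lemma 1(b), $q_jxy\in H(\lambda\mu)$ whenever $y\in M(\mu)$. Letting $j\to\infty$ and taking closed spans gives $H(\lambda)y\subset H(\lambda\mu)$. ∎

By Lemma 2, the weak closure $M_f$ of $\sum_\lambda M(\lambda)$ is a von Neumann algebra with $L^2(M_f)=H_f$. On $H_f$ we have
$$\Delta^{it}x\Delta^{-it}=\lambda^{it}x\qquad(x\in M(\lambda)).$$
So $\operatorname{Ad}\Delta^{it}$ is a one-parameter automorphism group of $M_f$.

Suppose that $\sup\mathcal S<\infty$. Since $\mathcal S=\mathcal S^{-1}$, the operator $D=\log\Delta$ is bounded. Differentiating at $t=0$ shows that $x\mapsto[D,x]$ is a derivation of $M_f$ into itself.

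Every derivation of a von Neumann algebra is inner [KS]. Hence $D-b\in M_f'$ for some $b\in M_f$. Taking real parts, we may assume $b=b^*$. Since $D\hat1=0$,
$$D\hat x=[D,x]\hat1=\widehat{bx-xb}\qquad(x\in M_f).$$
The operator $D$ vanishes on $M(1)$, so $b$ commutes with $N$ and with $N'\cap M$. Thus $w=e^b$ proves part 3.

Now suppose that $N'\cap M$ is a factor, and let $\lambda,\mu\in\mathcal S$. The closed span of $M(\mu)H$ is nonzero and invariant under the right action of $M$. So its projection $p$ lies in $M$. The span is also invariant under the left action of $M(1)$. Hence $p$ lies in the centre of $N'\cap M$, and $p=1$.

Consequently $xM(\mu)\ne0$ for every nonzero $x\in M(\lambda)$, so $\lambda\mu\in\mathcal S$. Thus $\mathcal S$ is a group. It is either $\{1\}$ or unbounded, and parts 1 and 2 give the dichotomy.

If the inclusion is also approximately extremal, then $\mathcal S$ is bounded, so $\mathcal S=\{1\}$. By (3), the traces agree on $z(N'\cap M_1)$. If one trace were finite on a nonzero positive element of $(1-z)(N'\cap M_1)$, both would be. A spectral projection would then give a nonzero bifinite bimodule orthogonal to $H_f$, which is impossible. So both traces are infinite on all such elements. As $z$ is central, the inclusion is extremal. This proves Theorem A. ∎

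**Examples.** Nonextremal finite index subfactors show that part 4 needs its hypothesis on $N'\cap M$.

The unbounded alternative also occurs. Let $\Gamma=\mathbb Z[\frac12]\rtimes\mathbb Z$, where the generator acts by doubling, and let $\Gamma_0=\mathbb Z\subset\mathbb Z[\frac12]$. For an outer action on the hyperfinite II₁ factor $R$, the inclusion $R\rtimes\Gamma_0\subset R\rtimes\Gamma$ is irreducible. Each double coset spans an irreducible bimodule, whose two dimensions count its one-sided cosets. Thus $H_f=H$ and $\mathcal S=2^{\mathbb Z}$. Burns' bounded rotations do not exist here, but $u_n$ is a periodic unitary on all of $P_n$.

## 3. Proof of Theorem B

### Necessity

If $N'\cap M=\mathbb C$, then $Z(H)=\mathbb C\hat1$. So $e_N$ is minimal and central in $N'\cap M_1=(N\vee JNJ)'$. The map $x\mapsto Jx^*J$ is an involutive $*$-antiautomorphism of this algebra and fixes $e_N$.

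If $N$ is hyperfinite, then $N\vee JNJ$ is generated by an increasing sequence of finite-dimensional algebras. It is therefore injective, and so is its commutant.

### Actions with a prescribed commutant

As in Burns' example, we pass through the commutant of a group representation. The new step controls the whole commutant.

**Proposition 3.** *Let $V\neq0$ be a separable real Hilbert space and $\mathcal L$ a group of orthogonal operators on $V$. Let $B$ be the commutant of $\mathcal L$ on $V_{\mathbb C}$. Then there is a measure-preserving action of a countable group $\Gamma$ on a nonatomic standard probability space $\Omega$ whose commutant on $L^2(\Omega)$ is $\mathbb C\oplus B$. The first summand corresponds to the constants. If $\mathcal L$ is solvable, $\Gamma$ can be chosen amenable.*

*Proof.* For an interval $I\subset\mathbb R$, let $\Omega_I$ be the Gaussian probability space of the real Hilbert space $L^2(I;V)$. Put $F_I=L^2(\Omega_I)$ and $F_I^\circ=F_I\ominus\mathbb C1$. The Wiener–Itô decomposition [Ja] gives
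$$F_I^\circ=\bigoplus_{n\ge1}L^2(\Sigma_n(I);V_{\mathbb C}^{\otimes n}),\qquad\Sigma_n(I)=\{t_1<\cdots<t_n\}\subset I^n.$$
We omit $I$ when $I=\mathbb R$. For each $s$ we have $\Omega=\Omega_{<s}\times\Omega_{>s}$. The resulting factorization $F=F_{<s}\otimes F_{>s}$ concatenates times and tensors.

Let $\theta_I(b)$ act on $F_I^\circ$ by applying $b\in B$ to the *last* tensor factor. (In probabilistic terms, this is the martingale transform that applies $b$ to the Itô integrand.) It is a faithful normal representation of $B$, and
$$F^\circ=F_{<s}^\circ\oplus(F_{<s}\otimes F_{>s}^\circ),\qquad\theta(b)=\theta_{<s}(b)\oplus(1\otimes\theta_{>s}(b)).\tag{6}$$

Let $G$ be the group generated by the following measure-preserving transformations:

- the Gaussian transformations induced by translations of $\mathbb R$;
- the Gaussian transformations induced by $g\in\mathcal L$, which act by $g^{\otimes n}$ on the $n$-th summand;
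- for $s\in\mathbb R$ and measurable $E\subset\Omega_{<s}$, the map $\epsilon_{s,E}$ that changes the sign of $\omega_{>s}$ when $\omega_{<s}\in E$.

The first two kinds commute with $\theta(B)$. The third acts on $F$ as $1_E\otimes\Pi+1_{E^c}\otimes1$, where $\Pi=(-1)^n$ on the $n$-th summand. By (6), it also commutes with $\theta(B)$.

Conversely, suppose $T\in B(F^\circ)$ commutes with $G$. When $E=\Omega_{<s}$, the map $\epsilon_{s,E}$ acts as multiplication by $(-1)^{\#\{i:t_i>s\}}$. For rational $s$, these functions separate the points of the standard Borel space $\Sigma=\bigsqcup_{n\ge1}\Sigma_n$. They therefore generate its Borel structure, and $T$ commutes with $L^\infty(\Sigma)$.

In particular, $T$ preserves the first summand $L^2(\mathbb R)\otimes V_{\mathbb C}$. There it commutes with multiplications, translations and $\mathcal L$, so it equals $1\otimes b$ for some $b\in B$.

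The kernel of $T-\theta(b)$ is $G$-invariant and contains the first summand. If $\xi\in L^2((s,\infty);V_{\mathbb C})$, then $\epsilon_{s,E}$ sends $1\otimes\xi$ to $(1-2\cdot1_E)\otimes\xi$. So the kernel contains
$$F_{<s}\otimes L^2((s,\infty);V_{\mathbb C}).$$
This is the space of vectors supported where exactly one $t_i$ exceeds $s$. These sets cover $\Sigma$ as $s$ runs through $\mathbb Q$. Hence $T=\theta(b)$.

Translations have no nonzero invariant vector in $F^\circ$. So the commutant of $G$ on $F$ is $\mathbb C\oplus\theta(B)$. Since $F$ is separable, a countable strongly dense subgroup $\Gamma\subset G$ exists, and it has the same commutant.

Finally, let $G_0$ be generated by the maps $\epsilon_{s,E}$. It is normal in $G$, and $G/G_0$ is a quotient of $\mathcal L\times\mathbb R$. Given finitely many generators of $G_0$, cut $\mathbb R$ at their times $s$. They then lie in the group of transformations
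$$(\omega_0,\dots,\omega_l)\mapsto(\omega_0,\ \epsilon_1(\omega_0)\omega_1,\ \dots,\ \epsilon_l(\omega_0,\dots,\omega_{l-1})\omega_l),$$
where the $\epsilon_i$ are measurable signs. Forgetting the last coordinate is a homomorphism with abelian kernel, so this group is solvable by induction. Thus $G_0$ is locally solvable. If $\mathcal L$ is solvable, then $G$ is amenable as a discrete group, and so is $\Gamma$. ∎

### The subfactor

Take $\Gamma\curvearrowright\Omega$ from Proposition 3, and let $\kappa$ be its representation on $F=L^2(\Omega)$. Choose an outer action of $\Gamma$ on $R$, such as a noncommutative Bernoulli shift. Set
$$N=R\rtimes\Gamma\ \subset\ M=(L^\infty(\Omega)\mathbin{\bar\otimes}R)\rtimes\Gamma.$$
Outerness gives $R'\cap N=\mathbb C$.

Multiplication identifies $F\otimes L^2(N)$ with $L^2(M)$, and $M_1$ becomes $B(F)\mathbin{\bar\otimes}N$. An element $r\in R$ acts on the left as $1\otimes r$. The group unitary $v_g$ acts as $\kappa(g)\otimes v_g$. Therefore
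$$R'\cap M_1=B(F)\otimes1,\qquad N'\cap M_1=\kappa(\Gamma)'\otimes1\cong\mathbb Ce_N\oplus B.$$
Since $e_N$ is central, $H\ominus L^2(N)$ contains no copy of $L^2(N)$. Hence $N'\cap M=\mathbb C$, and $M$ is a II₁ factor. The index is $\dim F=\infty$. If $\Gamma$ is amenable, both factors are hyperfinite [Co].

It remains to write the given algebra as the commutant of a suitable group $\mathcal L$.

### Part 1

Let $\alpha$ be an involutive $*$-antiautomorphism of $B\subset B(\mathcal H)$, with $\mathcal H$ separable. Represent $B$ on $\mathcal H\oplus\bar{\mathcal H}$ by $b\mapsto b\oplus\overline{\alpha(b^*)}$. The conjugation $\mathcal J(\xi,\bar\eta)=(\eta,\bar\xi)$ normalizes $B$, and hence $B'$.

Let $V$ be the fixed space of $\mathcal J$. Let $\mathcal L$ be the group of unitaries in $B'$ that commute with $\mathcal J$. The algebra $B'$ is spanned by its self-adjoint and skew-adjoint elements commuting with $\mathcal J$. The self-adjoint ones lie in $\mathcal L''$ because their spectral symmetries lie in $\mathcal L$. A skew-adjoint one $x$ lies in $\mathcal L''$ because $e^{tx}\in\mathcal L$ for real $t$. Thus $\mathcal L'=B$.

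### Part 2

Let $B$ be injective and in standard form. We claim:

$(*)$ There are a conjugation $\mathcal J$ and unitaries $v_1,v_2,\dots$ commuting with $\mathcal J$ that generate a metabelian group with commutant $B$.

First let $B$ be a factor. By the classification of injective factors [Co, Kr, Ha], $B\cong L(\mathcal R)$, where $\mathcal R$ is the orbit relation of one ergodic nonsingular transformation. Atomic spaces are allowed here.

On the standard space $L^2(\mathcal R)$, the algebra $B'$ is generated by countably many $\pm1$-valued functions of the second coordinate, together with the unitary implementing the transformation in that coordinate. These operators preserve real functions and generate a metabelian group. This proves $(*)$ for factors.

In general, take the central decomposition $B=\int^\oplus B_x\,dx$. Almost every $B_x$ is an injective factor in standard form [Co]. We may treat each fibre dimension separately. The set of triples $(x,\mathcal J,(v_j))$ satisfying $(*)$ for $B_x$ is Borel: the algebraic conditions are closed, and $(v_j)\mapsto\{v_j\}'$ is Borel for the Effros Borel structure. By measurable selection we can choose $\mathcal J_x$ and $v_{j,x}$ measurably. See [Ta, IV.8 and Appendix] for both tools.

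Integrate these fields, and adjoin countably many symmetries generating the diagonal algebra. The resulting group is metabelian and commutes with $\int^\oplus\mathcal J_x\,dx$. Its commutant is $\int^\oplus B_x\,dx=B$. This proves $(*)$.

Proposition 3, applied to the fixed space of $\mathcal J$, now gives an amenable $\Gamma$. This completes the proof of Theorem B. ∎

## 4. Proof of Theorem C

We take an inductive limit of finite-dimensional commuting squares, alternating two steps. The first forces every intertwiner to be close to a linear combination of permutations of tensor factors. The second contracts the coefficient of every nontrivial permutation.

The first step is an asymptotic form of Schur–Weyl duality for symmetric groups [Jo]; compare [NS]. The use of commutation signs to cancel crossings is inspired by Speicher [Sp].

### An averaging estimate

Let $X$ be a set of $D$ points with uniform probability measure. A permutation $\sigma\in S_n$ acts on $L^2(X)^{\otimes n}$ by moving factor $i$ to position $\sigma(i)$. For an operator $T$ on this space, put
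$$c_\sigma(T)=D^{-n}\operatorname{Tr}(\sigma^{-1}T).$$
Then $|c_\sigma(T)|\le\|T\|$.

**Lemma 4.** *Let $f=f_1\otimes\cdots\otimes f_n$ and $g=g_1\otimes\cdots\otimes g_m$, where all $f_i,g_j$ have mean zero and sup norm at most $1$. For every $T:L^2(X)^{\otimes n}\to L^2(X)^{\otimes m}$,*
$$\Big|\frac1{D!}\sum_{\pi\in\mathrm{Sym}(X)}\langle T\pi f,\pi g\rangle-\delta_{nm}\sum_{\sigma\in S_n}c_\sigma(T)\langle\sigma f,g\rangle\Big|\le C_{n,m}D^{-1/2}\|T\|.$$
*Here $\pi$ acts diagonally, and the second sum is omitted when $n\ne m$.*

*Proof.* We may assume $D\ge n+m$. All implied constants depend only on $n,m$. Let $W$ be the average of the rank-one operators $\langle\,\cdot\,,\pi g\rangle\,\pi f$. The first term in the lemma is $\operatorname{Tr}(TW)$, so it suffices to approximate $W$ in trace norm.

Use the orthonormal bases of normalized point masses. In either tensor power, let $Q$ project onto the tuples with distinct entries. The other tuples have measure $O(D^{-1})$. Hence
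$$\|W-QWQ\|_1=O(D^{-1/2}).$$

Let $x\in X^n$ and $y\in X^m$ each have distinct entries. Their *pattern* is the partial matching $p=\{(i,j):x_i=y_j\}$. The pairs with pattern $p$ form one $\mathrm{Sym}(X)$-orbit. Let $U_p$ be the indicator matrix of this orbit, and let $w_p$ be the mean of $f(x)\overline{g(y)}$ over it. Then
$$QWQ=D^{-(n+m)/2}\sum_pw_pU_p.$$

A pair with pattern $p$ is a choice of $n+m-|p|$ distinct points. Choosing the points independently instead changes the mean by $O(D^{-1})$. Under independent sampling, an unmatched index contributes a factor $0$. So $w_p=O(D^{-1})$ unless $n=m$ and $p$ is the graph of a permutation $\sigma$. In that case
$$w_p=\langle\sigma f,g\rangle+O(D^{-1}),\qquad U_p=Q\sigma^{-1}.$$

To bound $\|U_p\|_1$, let $R_p$ be the indicator matrix of the conditions $x_i=y_j$ for $(i,j)\in p$, with no other conditions. Up to reordering factors, $R_p$ is a tensor product of $|p|$ identity matrices and $n+m-2|p|$ rows or columns of ones. Thus $\|R_p\|_1=D^{(n+m)/2}$. Since $QR_pQ=\sum_{p'\supset p}U_{p'}$, inclusion–exclusion gives $\|U_p\|_1=O(D^{(n+m)/2})$.

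Finally, $\|(1-Q)\sigma^{-1}\|_1=O(D^{n-1})$. Together these estimates give
$$\Big\|W-\delta_{nm}D^{-n}\sum_\sigma\langle\sigma f,g\rangle\sigma^{-1}\Big\|_1=O(D^{-1/2}).\qquad∎$$

### The construction

We define finite sets $X_k$, algebras $A_k=\ell^\infty(X_k)$ with uniform trace $\tau$, full matrix algebras $C_k$ with normalized trace, and unital $*$-homomorphisms $\beta_k:A_k\to A_{k+1}\otimes C_{k+1}$. They will satisfy
$$(\tau\otimes\mathrm{id})\beta_k(a)=\tau(a)1.\tag{7}$$
Start with a one-point set $X_0$.

**For even $k$,** put $X_{k+1}=X_k\times Y_k\times\{1,2\}\times\{\pm1\}$. The size of the finite set $Y_k$ is fixed below. View $A_k$ inside $A_{k+1}$, and set
$$C_{k+1}=B(\ell^2(\mathrm{Sym}(X_{k+1}))),\qquad\beta_k(a)=\sum_\pi\pi(a)\otimes e_{\pi\pi}.$$

**For odd $k$,** put $X_{k+1}=X_k$ and $C_{k+1}=\mathrm{Mat}_2(\mathbb C)$. Write $A_k=A^0\oplus A^1\oplus A^2$. Here $A^0$ consists of the functions that are even in the last coordinate. For $t=1,2$, the space $A^t$ consists of the odd functions supported where the preceding coordinate equals $t$. Let $\gamma_0=1$, and let $\gamma_1,\gamma_2$ be anticommuting self-adjoint unitaries in $\mathrm{Mat}_2(\mathbb C)$. Set
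$$\beta_k(a)=a\otimes\gamma_t\qquad(a\in A^t).$$
This is a $*$-homomorphism because $A^0A^t\subset A^t$, $A^tA^t\subset A^0$ and $A^1A^2=0$.

Condition (7) holds in both cases. Put
$$N^{(k)}=C_k\otimes\cdots\otimes C_1,\qquad M^{(k)}=A_k\otimes N^{(k)}.$$
Embed $M^{(k)}$ in $M^{(k+1)}$ by $\beta_k\otimes\mathrm{id}$. By (7), these embeddings preserve the traces and intertwine the expectations $\tau\otimes\mathrm{id}$.

Let $N\subset M$ be the tracial inductive limit. Then $N$ is the hyperfinite II₁ factor, $M$ is approximately finite-dimensional, and $E_N=\tau\otimes\mathrm{id}$ on $M^{(k)}$.

### Compressing intertwiners

Let $K_k$ be the space of mean-zero functions in $L^2(X_k)$. The map
$$(a_1\otimes\cdots\otimes a_n)\otimes y\longmapsto(a_1\boxtimes\cdots\boxtimes a_n)y$$
is an $N^{(k)}$-bimodular isometry from $K_k^{\otimes n}\otimes L^2(N^{(k)})$ into $K^{\boxtimes n}$. This holds because $A_k$ commutes with $N^{(k)}$ and $E_N=\tau$ on $A_k$.

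For $n\geq1$, its range is spanned by the tensors $x_1\boxtimes\cdots\boxtimes x_n$ with $x_i\in M^{(k)}\cap\ker E_N$. For $n=0$ the range is $L^2(N^{(k)})$. In all cases the ranges increase with $k$ and have dense union.

Let $T:K^{\boxtimes n}\to K^{\boxtimes m}$ be a bounded $N$-bimodule map. Since $N^{(k)}$ is a factor, the compression of $T$ to level $k$ has the form $T_k\otimes1$, with $T_k:K_k^{\otimes n}\to K_k^{\otimes m}$. By density,
$$\|T_k\|\nearrow\|T\|.\tag{8}$$
When evaluating $c_\sigma(T_k)$, we extend $T_k$ by zero to $L^2(X_k)^{\otimes n}$.

For even $k$, the definition of $\beta_k$ gives
$$\langle T_kf,g\rangle=\frac1{|X_{k+1}|!}\sum_\pi\langle T_{k+1}\pi f,\pi g\rangle.$$
Apply Lemma 4 to tensors of vectors from a fixed basis of $K_k$. We may then choose $|Y_k|$, depending only on $k$ and $|X_k|$, so large that
$$\Big\|T_k-\delta_{nm}\sum_{\sigma\in S_n}c_\sigma(T_{k+1})\,\sigma\Big\|\le\frac{\|T\|}{k+1}\qquad(k\text{ even},\ n,m\le k).\tag{9}$$
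This choice is independent of $T$ and of the later stages, and it completes the construction.

If $n\ne m$, then (8) and (9) give $T=0$.

### Removing the permutations

Now let $n=m$. The case $n=0$ holds because $N$ is a factor, so assume $n\ge1$.

Let $k$ be odd and put $D=|X_k|$. Then
$$K_k=(A^0\ominus\mathbb C1)\oplus A^1\oplus A^2,$$
with dimensions $D/2-1$, $D/4$ and $D/4$. Accordingly, $K_k^{\otimes n}$ splits into subspaces indexed by *types* $t\in\{0,1,2\}^n$.

Define an isometry $\mathcal V:K_k^{\otimes n}\to K_k^{\otimes n}\otimes L^2(\mathrm{Mat}_2(\mathbb C))$ by
$$\mathcal Vf=f\otimes\gamma_{t_1}\cdots\gamma_{t_n}\qquad(f\text{ of type }t).$$
The definition of $\beta_k$ gives
$$T_k=\mathcal V^*(T_{k+1}\otimes1)\mathcal V.\tag{10}$$

Reordering the product $\gamma_{t_1}\cdots\gamma_{t_n}$ according to $\sigma$ multiplies it by a sign $\epsilon_\sigma(t)$. Hence $\mathcal V^*(\sigma\otimes1)\mathcal V=\sigma\epsilon_\sigma$, where $\epsilon_\sigma$ acts by that sign on type $t$.

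Choose an orthonormal basis of $K_k$ adapted to the three summands. A nontrivial permutation fixes only $O(D^{n-1})$ of the resulting basis tensors. Computing the trace in this basis gives
$$c_{\sigma'}(\sigma\epsilon_\sigma)=\delta_{\sigma\sigma'}\,r_\sigma+O(D^{-1}).\tag{11}$$
Here $r_\sigma$ is the mean of $\epsilon_\sigma(t)$ when the $t_i$ independently take the values $0,1,2$ with probabilities $\frac12,\frac14,\frac14$.

We claim that $|r_\sigma|<1$ for $\sigma\ne\mathrm{id}$. The sign is $+1$ at $t=(0,\dots,0)$. Choose $i<j$ with $\sigma(i)>\sigma(j)$. The sign is $-1$ when $t_i=1$, $t_j=2$ and all other entries are $0$. Both signs thus occur with positive probability, which proves the claim.

Apply (9) to $T_{k+1}$, substitute into (10), and use (11). As $k\to\infty$ through odd integers, we obtain
$$c_\sigma(T_k)=r_\sigma\,c_\sigma(T_{k+2})+o(1).$$
These coefficients are bounded by $\|T\|$. Taking upper limits of absolute values shows that $c_\sigma(T_k)\to0$ along odd $k$, for every $\sigma\ne\mathrm{id}$.

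Pass to a subsequence of even $k$ along which $c_{\mathrm{id}}(T_{k+1})$ converges, say to $c$. By (9), $\|T_k-c1\|\to0$ along it. Applying (8) to $T-c1$ gives $T=c1$. We have proved
$$\operatorname{Hom}_{N\text{-}N}(K^{\boxtimes n},K^{\boxtimes m})=\begin{cases}\mathbb C1,&n=m,\\0,&n\ne m.\end{cases}$$

In particular, $K$ has no nonzero central vector. So $N'\cap M=\mathbb C$, and $M$ is the hyperfinite II₁ factor. The algebra $A_k$ contains $|X_k|$ elements that are orthonormal over $N$, so the index is infinite.

Finally,
$$H^n=(L^2(N)\oplus K)^{\boxtimes n}\cong\bigoplus_{j=0}^n\big(K^{\boxtimes j}\big)^{\oplus\binom nj}.$$
This gives the stated formulas for $N'\cap M_{2n-1}$ and $P_n$, and proves Theorem C. ∎

## References

[AP] C. Anantharaman and S. Popa, *An introduction to II₁ factors*, book draft.

[Bu] M. Burns, *Subfactors, planar algebras and rotations*, Proc. Centre Math. Appl. 46 (2017), 25–114; arXiv:1111.1362.

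[Co] A. Connes, *Classification of injective factors*, Ann. of Math. 104 (1976).

[Ha] U. Haagerup, *Connes' bicentralizer problem and uniqueness of the injective factor of type III₁*, Acta Math. 158 (1987).

[ILP] M. Izumi, R. Longo and S. Popa, *A Galois correspondence for compact groups of automorphisms of von Neumann algebras with a generalization to Kac algebras*, J. Funct. Anal. 155 (1998).

[Ja] S. Janson, *Gaussian Hilbert Spaces*, Cambridge University Press, 1997.

[Jo] V. F. R. Jones, *The Potts model and the symmetric group*, in *Subfactors (Kyuzeso, 1993)*, World Scientific, 1994.

[JP] V. F. R. Jones and D. Penneys, *Infinite index subfactors and the GICAR categories*, Comm. Math. Phys. 339 (2015); arXiv:1410.0856.

[Ki] K. Kitamura, *Classifiable C\*-algebras have quantum symmetries*, arXiv:2609.16999.

[Kr] W. Krieger, *On ergodic flows and the isomorphism of factors*, Math. Ann. 223 (1976).

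[KS] R. V. Kadison, *Derivations of operator algebras*, and S. Sakai, *Derivations of W\*-algebras*, Ann. of Math. 83 (1966).

[NS] N. Nessonov and S. Sinel'shchikov, *An analogue of the Schur–Weyl duality for the automorphism group of a II₁-factor*, J. Lie Theory 34 (2024), 611–638.

[Pe] D. Penneys, *A planar calculus for infinite index subfactors*, Comm. Math. Phys. 319 (2013); arXiv:1110.3504.

[Po] S. Popa, *Markov traces on universal Jones algebras and subfactors of finite index*, Invent. Math. 111 (1993).

[PSV] S. Popa, D. Shlyakhtenko and S. Vaes, *Cohomology and L²-Betti numbers for subfactors and quasi-regular inclusions*, arXiv:1511.07329.

[Sa] J.-L. Sauvageot, *Sur le produit tensoriel relatif d'espaces de Hilbert*, J. Operator Theory 9 (1983).

[Sp] R. Speicher, *A non-commutative central limit theorem*, Math. Z. 209 (1992).

[Ta] M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
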